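\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Rotationally symmetric $p$-harmonic flows from $D^2$ to $S^2$:
blow-up rate and universal blow-up profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1<p<2$, Iagar and Moll proved that the rotationally symmetric
$p$-harmonic flow from the disk to the sphere blows up when the boundary
angle is large. We determine the asymptotic behavior of every solution in
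their class. A global solution converges smoothly to a steady state. Any
other solution blows up exactly at the rate $(T-t)^{-1/p}$, converges after
rescaling to a single self-similar profile, and becomes discontinuous at the
origin at time $T$. We also prove that there is exactly one increasing
profile, and that it describes the blow-up of all data that cross the
equator once.
\end{abstract}

\section{Introduction and main results}

Let $D^2\subset\real^2$ be the unit disk, let $S^2\subset\real^3$ be the unit
sphere, and fix $p\in(1,2)$. The $p$-energy of a map ${\bf u}:D^2\to S^2$ is
$$
E_p({\bf u})=\frac1p\int_{D^2}|\nabla{\bf u}|^p ,
$$
and its gradient flow is the $p$-harmonic flow
\begin{equation}\label{system}
{\bf u}_t={\rm div}(|\nabla{\bf u}|^{p-2}\nabla{\bf u})+|\nabla{\bf u}|^p{\bf u}.
\end{equation}
In polar coordinates $(r,\theta)$, a rotationally symmetric map is written
${\bf u}=(\cos\theta\sin h,\sin\theta\sin h,\cos h)$ with $h=h(t,r)$. For such
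maps, the Dirichlet problem for \eqref{system} reduces to
\begin{equation}\label{P}
\left\{\begin{array}{l}
\displaystyle h_t=F(h):=\frac1r\left(rJ^{(p-2)/2}h_r\right)_r
-J^{(p-2)/2}\,\frac{\sin h\cos h}{r^2},\qquad J:=h_r^2+\frac{\sin^2h}{r^2},\\[2ex]
h(t,0)=0,\qquad h(t,1)=l,\qquad h(0,r)=h_0(r).
\end{array}\right.
\end{equation}

Singularities are known to form at both ends of our range of exponents: see
\cite{CDY} for $p=2$ and \cite{GK,GM} for $p=1$. For $p=2$ they come from the
bubbling of a harmonic sphere, at rates that are not self-similar \cite{RS}.
The range $1<p<2$ was treated by Iagar and Moll. They classified the steady
states in \cite{IM1}. In \cite{IM} they proved local well-posedness, and
showed that the solution blows up in finite time whenever $l$ exceeds a number
$H\in(\pi/2,\pi)$, recalled below \cite[Theorem 1.6]{IM}. They also found
blow-up data for each $l\in(0,\pi)$ \cite[Theorem 1.8]{IM}. Their proofs use
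an explicit subsolution, and give neither the rate nor the shape of the
singularity. We know of no later work on these two questions for \eqref{P}.

Since $p<2$, the problem is energy supercritical, and its nearest relative is
the corotational harmonic map heat flow into $S^n$ in dimensions $3\le n\le6$.
For that semilinear equation, Fan \cite{Fan} constructed infinitely many
self-similar solutions, and Du \cite{Du} proved that blow-up is of type I.
Numerical work of Biernat and Bizo\'n \cite{BB} suggests that an increasing
profile governs generic blow-up. The existence of an increasing profile that is
stable under \emph{small} perturbations has been proved with computer
assistance, in \cite{BD,BDS} for $n=3$ and recently in \cite{AKS} for $n=4,5,6$.

The purpose of this paper is to obtain, for the quasilinear problem \eqref{P},
a description of blow-up that requires no smallness and holds for all
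$p\in(1,2)$. We work with the class of data of \cite{IM}.

\begin{definition}\label{def.adm}
A function $h_0$ is admissible if $h_0$ and $h_0/r$ belong to $C^2([0,1])$,
$h_0(0)=h_0''(0)=0<h_0'(0)$, $0<h_0<\pi$ on $(0,1]$, and $F(h_0)|_{r=1}=0$.
We write $l=h_0(1)$.
\end{definition}

The results that we take from \cite{IM1,IM} are collected in the next
statement. Part (a) is contained in \cite[Theorems 1.2 and 1.3]{IM}, and part
(b) in \cite[Theorem 2]{IM1}; see also \cite[Proposition 1.4]{IM}.

\begin{proposition}\label{prop.known}
(a) For admissible $h_0$, problem \eqref{P} has a unique classical solution
$h$ on a maximal interval $[0,T)$. It satisfies
$h/r\in C^{1,2}([0,T)\times[0,1])$, $h_{rr}(t,0)=0$ and, for some $\delta>0$,
\begin{equation}\label{delta}
\delta r\le h(t,r)\le\pi-\delta r\qquad\hbox{in }[0,T)\times[0,1].
\end{equation}

\noindent(b) There is a solution $h_*$ of $F(h_*)=0$ on $(0,\infty)$, with
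$h_*(0)=0$ and $h_*(\infty)=\pi/2$, which crosses $\pi/2$ infinitely many
times. Every bounded nonconstant steady state on $(0,\infty)$ equals
$j\pi\pm h_*(\alpha r)$ for some $j\in\mathbb Z$ and $\alpha>0$.
\end{proposition}

We set $H:=\max h_*\in(\pi/2,\pi)$, and we denote by $r_0$ the largest point at
which $h_*=H$. For a continuous function $f$, we let $\cN(f)$ be the number of
sign changes of $f-\pi/2$, that is, the number of crossings of the equator.

\step{Rate and shape of the blow-up.} The function $\phi(r/(T-t)^{1/p})$ solves
$h_t=F(h)$ exactly when
\begin{equation}\label{profile}
F(\phi)=\frac1p\,y\phi'(y),\qquad y>0.
\end{equation}

\begin{definition}
A profile is a solution $\phi:(0,\infty)\to(0,\pi)$ of \eqref{profile} that
extends to a smooth odd function with $\phi'(0)>0$. It is called increasing if
$\phi'>0$ everywhere.
\end{definition}

Our first theorem covers all admissible data.

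\begin{theorem}\label{th.main}
Let $p\in(1,2)$, let $h_0$ be admissible, and let $h$ and $T$ be as in
Proposition \ref{prop.known}.

\noindent(a) If $T=\infty$, then $h(t,\cdot)\to h_*(\alpha\,\cdot)$ in
$C^\infty([0,1])$ as $t\to\infty$, for some $\alpha>0$ with $h_*(\alpha)=l$.

\noindent(b) If $T<\infty$, then there is a profile $\phi$, with
$1\le\cN(\phi)\le\cN(h_0)$, such that as $t\to T$
\begin{equation}\label{conv}
h\big(t,(T-t)^{1/p}y\big)\to\phi(y)\quad\hbox{in }C^\infty_{\rm loc}([0,\infty)),
\qquad (T-t)^{1/p}\|h_r(t,\cdot)\|_\infty\to\phi'(0).
\end{equation}
Moreover, $h$ extends smoothly to $(0,T]\times(0,1]$,
\begin{equation}\label{jump}
L:=\lim_{y\to\infty}\phi(y)=\lim_{r\to0^+}h(T,r)\in(0,\pi)\setminus\{\pi/2\},
\end{equation}
and
\begin{equation}\label{unif}
\lim_{t\to T}\ \sup_{0<r\le1}\left|h(t,r)-\phi\left(\frac r{(T-t)^{1/p}}\right)
-h(T,r)+L\right|=0.
\end{equation}
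\end{theorem}

Thus neither blow-up in infinite time nor type II blow-up occurs, and the limit
in \eqref{conv} does not depend on a choice of subsequence. By \eqref{jump}, the
map ${\bf u}(T)$ is discontinuous at the origin, where its limit values fill a
whole parallel of the sphere. The theorem also yields criteria for blow-up and
for global existence. The case $l>H$ below is \cite[Theorem 1.6]{IM}, which we
recover without using a subsolution that blows up.

\begin{corollary}\label{cor}
Let $h_0$ be admissible. If $h_0\le\pi/2$, then $T=\infty$. If $l>H$, or if
$h_0\ge h_*(\alpha\,\cdot)$ and $h_0\not\equiv h_*(\alpha\,\cdot)$ on $[0,1]$ for
some $\alpha\ge r_0$, then $T<\infty$.
\end{corollary}

\step{Universality of the profile.} Our second theorem identifies $\phi$ for
data that cross the equator once, however large they are.

\begin{theorem}\label{th.univ}
For each $p\in(1,2)$ there is exactly one increasing profile $\Phi_p$. It is the
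only profile with $\cN=1$, and
$$
\Phi_p'(0)^p>\frac{2^{2-p/2}}{p(2-p)},\qquad H<\Phi_p(\infty)<\pi .
$$
If $h_0$ is admissible, $\cN(h_0)\le1$ and $T<\infty$, then
\eqref{conv}--\eqref{unif} hold with $\phi=\Phi_p$.
\end{theorem}

This applies, for instance, to every nondecreasing admissible datum with $l>H$.
For all of them, the constant in the blow-up rate and the size of the final jump
depend on $p$ only. We do not classify profiles with $\cN\ge2$.

The proofs have three parts.

\noindent(A) In Section \ref{sec.bound} we prove scale invariant bounds, which
show that the solution near the origin is controlled by $h_r(t,0)$. They keep the
equation uniformly parabolic under rescaling, which the bound on $rh_r$ in
\cite[Proposition 4.1]{IM} does not do by itself. The unknown $\tan(h/2)/r$ is
borrowed from \cite{IM}.

\noindent(B) In Section \ref{sec.blowup} we count the zeros of $h_t$, to get the
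rate, and those of $p(T-t)h_t-rh_r$, to get self-similarity. No monotonicity
formula is needed. Zero counting was used by Chen and Pol\'a\v cik \cite{CP} to
obtain eventual monotonicity at the center of a ball. The idea that oscillating
steady states exclude type II blow-up comes from Matano and Merle \cite{MM}; see
also \cite{Du}, and \cite{MM2} for self-similar limits of the semilinear heat
equation.

\noindent(C) In Section \ref{sec.prof} we study \eqref{profile}, regarding
$y\phi'/\sin\phi$ as a function of $\log\tan(\phi/2)$. A differential inequality
for this function allows us to prove uniqueness by sliding, in the spirit of
\cite{BN}. The two algebraic inequalities that are needed are proved in the
Appendix.

\section{Regularity and zero number}\label{sec.prel}

\subsection{Change of variables}

Throughout the paper
$$
\beta:=p-1\in(0,1),\qquad q:=2-p=1-\beta .
$$
To a function $h$ with values in $(0,\pi)$ we associate
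$$
x=\log r,\quad \psi=\log\tan\frac h2,\quad v=\psi-x,\quad u=e^v,\quad
c=\cos h=-\tanh\psi,
$$
$$
k=\psi_x=\frac{rh_r}{\sin h}=1+rv_r,\quad M=1-\beta k^2,\quad N=1+\beta k^2,\quad
\nu=\frac N{1+k^2}\in(\beta,1].
$$
With $Q=h_x^2+\sin^2h$, the equation in \eqref{P} reads
\begin{equation}\label{eq.h}
r^ph_t=Q^{(p-4)/2}\left[(\beta h_x^2+\sin^2h)h_{xx}+qQh_x
-\big((3-p)h_x^2+\sin^2h\big)\sin h\cos h\right].
\end{equation}
Substituting $h_x=k\sin h$ and $h_{xx}=(k_x+k^2c)\sin h$, we get
\begin{equation}\label{eq.v}
v_t=W(\nu k_x+qk-Mc),\qquad W:=r^{-2}J^{-q/2}=r^{-p}(\sin h)^{-q}(1+k^2)^{-q/2}.
\end{equation}
We will use the identities
\begin{equation}\label{ids}
qk-Mc=(k-1)(1+\beta k)+M(1-c),\quad c_x=-k(1-c^2),\quad
\frac{W_x}W=-p-qkc-\frac{qkk_x}{1+k^2}.
\end{equation}
In the variable $r$, \eqref{eq.v} becomes
\begin{equation}\label{eq.vr}
v_t=J^{-q/2}\left[\nu v_{rr}+(\nu+1+\beta k)\frac{v_r}r+\frac{2Mu^2}{1+r^2u^2}\right],
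\qquad J=\frac{4(1+k^2)u^2}{(1+r^2u^2)^2}.
\end{equation}
Now $\nu+1+\beta k=3\nu$ at $k=1$, and $(k-1)v_r/r=v_r^2$. Hence, if we regard $v$
as a radial function of $X\in\real^4$, then
\begin{equation}\label{eq.4}
v_t=a_2\Delta v+a_1|\nabla v|^2+a_0,
\end{equation}
where the $a_i$ are smooth functions of $(|X|^2,v,X\cdot\nabla v)$ and $a_2>0$. We
denote by $B_R$ the ball of radius $R$ about the origin in $\real^4$. The scaling
$h(t_0+\lambda^pt,\lambda r)$ preserves the equation, and it corresponds to
$v(t_0+\lambda^pt,\lambda r)+\log\lambda$.

We use the classical regularity theory \cite[Chapters IV and VI]{LSU} in the
following form. If a solution of a uniformly parabolic quasilinear equation with
smooth coefficients in one space variable is bounded together with its gradient,
then all its derivatives are bounded in smaller cylinders. This holds up to a
lateral boundary on which the solution is constant. At the origin we need a little
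more.

\begin{lemma}\label{lem.reg}
Let $v$ be a radial $C^{1,2}$ solution of \eqref{eq.4} in
$[-2\tau,0]\times B_{2R}$, with $|v|\le A$ and $|rv_r|\le Ar^\gamma$ for some
$\gamma\in(0,1)$. Then $v$ is smooth in $[-\tau,0]\times B_R$, and each of its
derivatives is bounded there in terms of $p,A,\gamma,\tau,R$.
\end{lemma}

\begin{proof}
For small $r_1$, the function $v(t_1+r_1^2t,r_1\rho)$ and its $\rho$-derivative are
bounded on $1/2<\rho<2$. By \eqref{eq.vr}, it solves an equation to which the
classical theory applies, uniformly in $r_1$. So $|k_r|\le C/r$ and
$|k_t|+|v_t|\le C/r^2$ in a smaller cylinder. We also have
$|k-1|+|v(t,r)-v(t,0)|\le Cr^\gamma$. Given two points at parabolic distance $d$,
we use the former bounds where $r\ge d^{1/2}$ and the latter where $r\le d^{1/2}$.
This shows that $v$ and $k$ are H\"older continuous with exponent $\gamma/2$.

We now read \eqref{eq.vr} as a linear equation $v_t=a_{ij}v_{ij}+f$ in $\real^4$,
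with $f$ H\"older continuous. The matrix $(a_{ij})$ has radial eigenvalue
$J^{-q/2}\nu$ and tangential eigenvalue $J^{-q/2}(\nu+1+\beta k)/3$. These are
H\"older continuous and coincide at $r=0$. Hence $(a_{ij})$ is H\"older continuous
and uniformly positive near the origin. Schauder estimates bound $v$ in
$C^{1+\alpha/2,2+\alpha}$ for some $\alpha>0$, and higher derivatives are obtained
by differentiating \eqref{eq.4}.
\end{proof}

Let $h$ be as in Proposition \ref{prop.known}. Then $v\in C^{1,2}$ and
$v_r(t,0)=0$. Therefore $v$ is smooth in $(0,T)\times\overline B_1$.

\subsection{Zero number}

Linearizing \eqref{eq.4} at a smooth radial solution gives an equation
\begin{equation}\label{lin}
w_t=a\Delta w+b\,X\cdot\nabla w+b_0w
\end{equation}
with smooth radial coefficients and $a>0$. A zero of a radial function is called
multiple if $w_r$ vanishes there too. In particular, a zero at $r=0$ is always
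multiple.

\begin{proposition}\label{prop.zero}
Let $w\not\equiv0$ be a smooth radial solution of \eqref{lin} in
$(t_1,t_2)\times\overline B_R$. Assume that $w(t,R)$ is either always zero or never
zero. Then the number of zeros of $w(t,\cdot)$ in $[0,R]$ is finite and
nonincreasing, and it drops across every time at which there is a multiple zero.
In particular, there is no multiple zero for $t$ close to $t_2$.
\end{proposition}

For $w_t=\Delta w+Vw$ with $V$ bounded, this is the theorem of Chen and
Pol\'a\v cik \cite{CP}; see \cite[Theorem 52.28]{QS}. Equation \eqref{lin} reduces
to that case as in \cite{An}. Indeed, put $\ell(t)=\int_0^Ra^{-1/2}dr$,
$\rho=\ell^{-1}\int_0^ra^{-1/2}dr$ and $d\tau=\ell^{-2}dt$. We obtain
$w_\tau=w_{\rho\rho}+(3/\rho+\tilde b)w_\rho+\tilde b_0w$, with $\tilde b$ smooth and
odd in $\rho$. Multiplying $w$ by $\exp(\frac12\int_0^\rho\tilde b)$ removes
$\tilde b$ and leaves a potential that is bounded locally in time.

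The same conclusions hold for linear parabolic equations on an interval, if at each
endpoint the solution is either always zero or never zero \cite{An}. By
\eqref{eq.h}, this applies to $h-\pi/2$, which is negative near $r=0$ locally
uniformly in time. The number of sign changes is nonincreasing from $t=0$ on, so
\begin{equation}\label{cross}
\cN(h(t,\cdot))\hbox{ is finite for $t>0$, nonincreasing, and at most }\cN(h_0).
\end{equation}
Also,
\begin{equation}\label{bdry}
\hbox{if $l=\pi/2$, then $h_r(t,1)\ne0$ for all $t$ close to $T$.}
\end{equation}

The next lemma will identify our blow-up limits.

\begin{lemma}\label{lem.limit}
Let $w_n$ be smooth radial functions on $(-\tau_1,\tau_1)\times B_{R_n}$, with
$R_n\to\infty$, that have no multiple zeros. Assume that they converge in
$C^1_{\rm loc}$ to a smooth solution $w$ of an equation of the form \eqref{lin}. If
$w(0,0)=0$, then $w(0,\cdot)\equiv0$.
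\end{lemma}

\begin{proof}
Otherwise there is $R>0$ such that $w(\tau,R)\ne0$ for small $|\tau|$. By
Proposition \ref{prop.zero}, there are small $\tau_-<0<\tau_+$ such that
$w(\tau_\pm,\cdot)$ have only simple zeros in $[0,R]$, and fewer at $\tau_+$ than at
$\tau_-$. The same is then true of $w_n$ for large $n$. But for
$\tau\in[\tau_-,\tau_+]$, the function $w_n(\tau,\cdot)$ has only simple zeros and
does not vanish at $0$ or $R$. Its number of zeros in $[0,R]$ is therefore constant,
a contradiction.
\end{proof}

\section{Bounds on the derivative}\label{sec.bound}

In this section $h$ is the solution with an admissible datum $h_0$. Constants depend
only on $p$ and $h_0$.

\begin{proposition}\label{prop.k}
There are $K$ and $C$ such that, for $t,t'\in[0,T)$ and $r\in(0,1]$,
\begin{equation}\label{kbound}
|k(t,r)|\le K,\qquad |h(t,r)-h(t',r)|\le C\left(\frac{|t-t'|}{r^p}\right)^{1/2}.
\end{equation}
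\end{proposition}

\begin{proof}
\textbf{Step 1. The boundary.} Take $A>\max\{1/q,\|rh_0'\|_\infty\}$. Suppose that
$h-l-Ax$ has a negative minimum on $[0,t_0]\times(-\infty,0]$. It is attained at a
point with $t>0$ and $x<0$, where $h_t\le0$, $h_x=A$ and $h_{xx}\ge0$. But there
\eqref{eq.h} gives $r^ph_t\ge Q^{(p-2)/2}(qA-1)>0$. Hence $h\ge l+Ax$, and in the
same way $h\le l-Ax$. It follows that $|k(t,1)|\le A/\sin l$.

\step{Step 2. The interior.} The function $k$ is bounded at $t=0$ and equals $1$ at
$r=0$. Where $k_x=0$, \eqref{eq.v} and \eqref{ids} give
$$
\frac{k_t}W-\nu k_{xx}=Mk(1-c^2)-(p+qkc)(qk-Mc)=-\beta(1-\beta c^2)k^3+O(1+k^2).
$$
As $1-\beta c^2\ge q>0$, the maximum principle yields $|k|\le K$.

\step{Step 3. Continuity in time.} We now know that $J\le C/r^2$. Let
$0<\e\le1/2$, and average \eqref{P} over $((1-\e)r,r)$ with respect to the measure
$r\,dr$. The time derivative of the average of $h$ is bounded by $C\e^{-1}r^{-p}$,
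and the average differs from $h(t,r)$ by at most $C\e$. Thus
$|h(t,r)-h(t',r)|\le C(\e+\e^{-1}|t-t'|r^{-p})$. We choose $\e^2=|t-t'|r^{-p}$ if
this number is at most $1/4$. Otherwise the claim is trivial.
\end{proof}

By \eqref{delta}, \eqref{kbound} and the classical theory,
\begin{equation}\label{away}
\hbox{$v$ and all its derivatives are bounded in $[\e,T)\times[\e,1]$, for each $\e>0$.}
\end{equation}
Near the origin, we compare $u$ with
$$
m(t):=u(t,0)=\frac12h_r(t,0)\ge\frac\delta2,\qquad \overline m(t):=\max_{[0,t]}m .
$$

\begin{proposition}\label{prop.core}
There are $\gamma,\e_0\in(0,1)$ and $C$ such that, for all $t\in[0,T)$,
\begin{equation}\label{core}
|ru_r(t,r)|\le C\,\overline m(t)\,\big(\overline m(t)r\big)^\gamma
\qquad\hbox{for }0\le r\le\e_0/\overline m(t).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. An auxiliary function.} Let $\eta=1-k=-v_x$. For $|\vartheta|\le1$
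and $0\le\gamma<1$, let
$$
\zeta=\eta\,u^\vartheta r^{-\gamma},\qquad B(k)=\nu(\gamma+\vartheta\eta)+1+\beta k .
$$
The function $\zeta$ is continuous and vanishes at $r=0$. Where $\eta\ne0$ we have
$\eta_x=\eta(\zeta_x/\zeta+\gamma+\vartheta\eta)$, so that
$$
v_t=-W\eta\left(\nu\frac{\zeta_x}\zeta+B\right)+WM(1-c),\qquad
\frac{\zeta_t}\zeta=-\frac{v_{tx}}\eta+\vartheta v_t .
$$
Using \eqref{ids} and $|k|\le K$, we find that at a point where $\zeta_x=0$,
$$
\frac{\zeta_t}{W\zeta}=\nu\frac{\zeta_{xx}}\zeta+G_{\vartheta,\gamma}(k)
+O\left(\frac{1-c}{|\eta|}\right),
$$
$$
G_{\vartheta,\gamma}(k):=(\gamma-p-qk)B
+\eta(\gamma+\vartheta\eta)\left(\frac{qkB}{1+k^2}-B'\right).
$$
For $k\ge1$ we have $G_{0,0}=-(p+qk)(1+\beta k)<0$. For $(\vartheta,\gamma)=(1,0)$ and
$k\le1$ we have $B=p+q\eta/(1+k^2)\ge p$ and
$$
-\eta^2B'=q\eta^2\,\frac{1+2k-k^2}{(1+k^2)^2}\le q\left(\frac{1-k^2}{1+k^2}\right)^2\le q,
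$$
whence
$$
G_{1,0}=-\left(p+\frac{2qk^2}{1+k^2}\right)B-\eta^2B'\le-p^2+q<0 .
$$
By continuity, we may fix a small $\gamma>0$ such that $G_{-\gamma,\gamma}<0$ on
$[1,K]$ and $G_{1,\gamma}<0$ on $[-K,1]$.

Consider a negative minimum of $\zeta$ with $\vartheta=-\gamma$, or a positive maximum
of $\zeta$ with $\vartheta=1$, over a cylinder. If it is attained off the parabolic
boundary, then $\zeta_t/\zeta\ge0\ge\zeta_{xx}/\zeta$ at that point, and consequently
\begin{equation}\label{touch}
|\eta|\le C(1-c)=\frac{2Cr^2u^2}{1+r^2u^2}.
\end{equation}

\step{Step 2. The upper bound.} Take $\vartheta=-\gamma$, so that
$\zeta=\eta(ru)^{-\gamma}$, and work in $[0,t]\times[0,1]$. This function is bounded
on the parabolic boundary. It is also bounded wherever \eqref{touch} holds, since
$1-c\le2(ru)^\gamma$. Therefore
$$
rv_r=k-1\le C(ru)^\gamma .
$$
Integration gives $u^{-\gamma}\ge m^{-\gamma}-Cr^\gamma$. So there is
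$\e_0<\min\{1,\delta/2\}$ such that $u\le2m$ for $r\le\e_0/m$. The upper bound for
$ru_r$ in \eqref{core} follows.

\step{Step 3. The lower bound.} Fix $t$, write $\overline m=\overline m(t)$, and take
$\vartheta=1$, so that $\zeta=-r^{1-\gamma}u_r$. We work in
$[0,t]\times[0,\e_0/\overline m]$, where $u\le2\overline m$ by Step 2. On the
parabolic boundary $\zeta\le C\overline m^{1+\gamma}$, because $|\eta|\le K+1$ and
$\overline m\ge\delta/2$. Wherever \eqref{touch} holds,
$\zeta\le Cr^{2-\gamma}u^3\le C\overline m^{1+\gamma}$. Hence
$\zeta\le C\overline m^{1+\gamma}$ in the whole cylinder, which is the lower bound.
\end{proof}

\section{Self-similar profiles}\label{sec.prof}

We apply the notation of Section \ref{sec.prel} to a profile $\phi$, with $x=\log y$.
In this section a dot denotes $d/dx$. Equation \eqref{profile} is \eqref{eq.v} with
$v_t$ replaced by $k/p$. In terms of
$$
\Lambda:=\frac1{pW}=\frac1p\,y^p(\sin\phi)^q(1+k^2)^{q/2}>0,
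$$
it becomes the autonomous system
\begin{equation}\label{sys}
\nu\dot k=k(\Lambda-q)+Mc,\qquad \dot c=-k(1-c^2),\qquad
\frac{\dot\Lambda}\Lambda=p+qkc+\frac{qk\dot k}{1+k^2}.
\end{equation}
This system is invariant under $(k,c)\mapsto(-k,-c)$. Steady states solve its first
two equations with $\Lambda=0$.

Where $k>0$ we set $D:=\nu\dot k/k=\Lambda-q+Mc/k$. Then $\dot D=\cR(k,D,c)$, where
\begin{equation}\label{R}
\cR(k,D,c):=\left(D+q-\frac{Mc}k\right)\left(p+qkc+\frac{qk^2D}N\right)
-\frac{1+k^2}k\,Dc-M(1-c^2).
\end{equation}
One has $\cR(1,0,c)=q\beta(1-c)^2$, while $\cR_k=2p$ and $\cR_D=0$ at $(1,0,1)$. So,
near that point,
\begin{equation}\label{Rtaylor}
\cR=2p(k-1)+q\beta(1-c)^2+O\big((|k-1|+|D|)(|k-1|+|D|+1-c)\big).
\end{equation}

\subsection{General properties}

By \eqref{eq.4}, the profile equation and the stationary equation both have the form
$(y^3v')'=y^3f(y^2,v,yv',(v')^2)$ with $f$ smooth. The usual contraction argument and
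elliptic regularity give, for each $a>0$, exactly one local smooth odd solution with
$\phi'(0)=a$. In particular, \emph{a profile is determined by $\phi'(0)$.} Writing
$k=1+b_1y^2+b_2y^4+O(y^6)$, we obtain from \eqref{sys} and \eqref{ids}
\begin{equation}\label{b1}
2pb_1=\frac1p(2a^2)^{q/2}-\frac q2a^2 .
\end{equation}

For a steady state the first term on the right is absent, so $k<1$ near the origin.
Moreover, $\nu\dot k=\mp q(1\mp c)$ at $k=\pm1$. Hence $|k|<1$ throughout, and the
solution is global with values in $(0,\pi)$. By Proposition \ref{prop.known}(b), the
smooth odd steady states with positive slope at the origin are therefore exactly the
functions $h_*(\alpha\,\cdot)$, $\alpha>0$.

The bound $|k|<1$ holds for profiles as well, but for a different reason.

\begin{lemma}\label{lem.k1}
Every profile satisfies $b_1<0$ and $|k|<1$ on $(0,\infty)$. In particular
$$
\|\phi'\|_\infty=\phi'(0),\qquad \phi'(0)^p>\frac{2^{2-p/2}}{p(2-p)}.
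$$
\end{lemma}

\begin{proof}
Let $Y:=k\Lambda+q(1+c-2k)$. Then
\begin{equation}\label{Y}
\nu\dot k=Y+(k-1)\big(q-\beta(k+1)c\big).
\end{equation}

\step{Step 1.} We claim that $k\ge1$ and $Y\ge0$ cannot hold at the same point $x_0$.
Suppose that they do. By Lemma \ref{lem.A1}, $\dot Y>0$ whenever $Y=0$ and $k\ge1$. So
$Y>0$ just after $x_0$. By \eqref{Y}, $k>1$ after $x_0$ for as long as $Y>0$, and then
$Y$ cannot return to zero. Thus $k>1$ and $Y>0$ for all $x>x_0$. It follows that
$\psi\to\infty$ and $c\to-1$. For large $x$, \eqref{Y} now gives
$$
\frac d{dx}\arctan k=\frac{\nu\dot k}N\ge\frac{\beta(k^2-1)}{2(1+\beta k^2)}.
$$
The right-hand side is positive and increasing in $k>1$, so $\arctan k$ is unbounded.
This is absurd.

\step{Step 2.} If $b_1=0$, then $D=2pb_2y^4+O(y^6)$, and \eqref{Rtaylor} gives
$8pb_2=2pb_2+q\beta a^4/4$, so that $b_2>0$. Hence, if $b_1\ge0$, we have
$k-1\sim b_iy^{2i}$ with $b_i>0$, for $i=1$ or $i=2$. By \eqref{Y},
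$Y\sim(ip-q+2\beta)(k-1)>0$ as $y\to0$, contrary to Step 1. So $b_1<0$, and by
\eqref{b1} this is the stated bound on $\phi'(0)$.

\step{Step 3.} We now know that $|k|<1$ for small $y$. At a first point where $|k|=1$,
suppose that $k=1$. Then $Y=\nu\dot k\ge0$, contrary to Step 1. Since Step 1 used only
\eqref{sys} for $x\ge x_0$, the case $k=-1$ is excluded by symmetry. Finally $u$ is
decreasing, so $|\phi'|<y^{-1}\sin\phi\le2u\le\phi'(0)$.
\end{proof}

\begin{lemma}\label{lem.L}
For every profile, $k\to0$ as $y\to\infty$, and $L=\phi(\infty)$ exists and lies in
$(0,\pi)$. If $\cN(\phi)<\infty$, then $\cN(\phi)\ge1$, the profile has exactly
$\cN(\phi)-1$ critical points, and $L\ne\pi/2$. If $\phi$ is increasing, then $L>H$.
\end{lemma}

\begin{proof}
Let $\omega=y^p(\sin\phi)^q$. By Lemma \ref{lem.k1},
$\dot\omega/\omega=p+qkc\ge2\beta$. So $\omega$ grows at least exponentially in $x$,
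and $\Lambda-q\ge\omega/4$ for large $x$. If $|k|\omega\ge8$ at such a point, then
\eqref{sys} gives $d|k|/dx\ge1$. The inequality $|k|\omega\ge8$ then persists, and $|k|$
is unbounded, which is impossible. Hence $|k|<8/\omega$ for large $x$. Thus
$\dot\psi=k$ is integrable at $+\infty$, and $\psi$ has a finite limit.

The functions $k$ and $c$ have no common zero, since $\phi\not\equiv\pi/2$. At a zero
of $k$ we have $\dot k=c$. So $\phi$ crosses $\pi/2$ exactly once before its first
critical point, and exactly once between consecutive critical points. If
$\cN(\phi)<\infty$, there is therefore a last interval of monotonicity, and $kc>0$ near
its left end. If $kc$ stayed positive, then by \eqref{sys} $|k|$ would increase once
$\Lambda>q$, contradicting $k\to0$. So there is exactly one more crossing, after which
$\phi$ moves away from $\pi/2$.

Finally, let $\phi$ be increasing and suppose that $L\le H$. Let $v_*$ correspond to
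$h_*$, and take the largest $\lambda>0$ such that
$v(\lambda r)+\log\lambda\le v_*(r)$ on $[0,r_0]$. Equality holds somewhere, but not at
$r_0$, since $\phi<H$. So the two functions touch at an interior point of $B_{r_0}$.
Comparing the right-hand sides of \eqref{eq.4} at that point gives $\lambda^pk/p\le0$,
a contradiction.
\end{proof}

\subsection{Uniqueness of the increasing profile}

Along an increasing profile we have $0<k<1$, and $c\to\cos L<0$ as $x\to\infty$. We put
$s=k^2$ and define
$$
d(s):=\frac{p\nu(1-s)}M,\qquad
\Pi_0(s,D):=(D+q)\left(p+\frac{qsD}N\right)-\frac{\beta s}M(D+q)^2-M .
$$
Ordering \eqref{R} by powers of $c$, we can rewrite it as
\begin{equation}\label{R2}
\cR(k,D,c)=\frac\beta M\big(k(D+q)-Mc\big)^2-\frac M{\nu k}\big(D+d(s)\big)\,c+\Pi_0(s,D).
\end{equation}
On the profile, $k(D+q)-Mc=k\Lambda>0$. The main point is to find the sign of $D+d$.

\begin{lemma}\label{lem.key}
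Along an increasing profile, $D\to-p$ as $x\to\infty$, and $D+d(s)>0$ everywhere.
Consequently, at every point $(k,D,c)$ of the profile,
\begin{equation}\label{mono}
\cR(k,D,\tilde c)>\cR(k,D,c)\qquad\hbox{for all }\tilde c<c .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. The limit of $D$.} As $k\to0$, \eqref{R} gives
$\cR=-(c/k)(D+p)+O(1)$, uniformly for bounded $D$. Here $-c/k\to+\infty$. So, given
$0<\e<A$, for large $x$ the function $|D+p|$ grows at rate at least $1$ whenever it
lies in $[\e,A]$. It follows that either $D\to-p$ or $D\to\pm\infty$. If $D\to+\infty$,
then $k$ is eventually increasing, contradicting $k\to0$. If $D\to-\infty$, then
\begin{equation}\label{kL}
\frac d{dx}\log(k\Lambda)=p+qkc+\left(1+\frac{qs}{1+s}\right)\frac D\nu
\end{equation}
tends to $-\infty$. Then $k\Lambda\to0$ and $\dot k\to\cos L<0$, contradicting $k>0$.

\step{Step 2. The equation for $Z:=D+d(s)$.} Since $\dot s=2sD/\nu$, we set
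$$
\Pi(s,D):=\Pi_0(s,D)+\frac{2s\,d'(s)}\nu\,D,\qquad
g(s):=-\frac{M^3}{(1-s)^2}\,\Pi\big(s,-d(s)\big).
$$
By Lemma \ref{lem.A2}, $g'<0$ on $[0,1)$. From \eqref{R2} we obtain
\begin{equation}\label{Z}
\dot Z=\mu Z+\frac{(1-s)^2}{M^3}\,U,\qquad U:=\beta\,\Xi^2-g(s),\qquad
\Xi:=\frac{Mk\Lambda}{1-s},
\end{equation}
where
$$
\mu=-\frac{Mc}{\nu k}+\frac{\Pi(s,D)-\Pi(s,-d)}{D+d}.
$$
The last quotient is a polynomial in $D$, with coefficients that are continuous for
$s\in[0,1]$. By Step 1 and $d(0)=p$, we have $Z\to0$ and $\mu\to+\infty$ as $x\to\infty$.

\step{Step 3. We have $\dot U<0$ wherever $Z\le0$.} At such a point
$D/\nu\le-p(1-s)/M<0$. So $s$ decreases and $g(s)$ increases. Also
$Mc=k(D+q-\Lambda)<qk$. By \eqref{kL},
\begin{align*}
\frac{\dot\Xi}\Xi&=p+qkc+\left(1+\frac{qs}{1+s}+\frac{2qs}{(1-s)M}\right)\frac D\nu\\
&\le p+\frac{q^2s}M-\frac{p(1-s)}M-\frac{2pqs}{M^2}
=\frac{2qs}M\left(1-\frac pM\right)<0 .
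\end{align*}

\step{Step 4. Conclusion.} As $y\to0$ we have $D\sim-p(1-k)$, because $b_1<0$, and
$d\sim p^2(1-k)/q$. Since $p>q$, we get $Z>0$ for small $y$. Suppose that $Z$ has a
first zero $x_1$. Then $\dot Z(x_1)\le0$, so $U(x_1)\le0$. By Step 3 and \eqref{Z}, both
$U$ and $Z$ are negative just after $x_1$. They remain negative: $U$ decreases while
$Z\le0$, and $Z$ cannot return to zero while $U<0$. For large $x$ we have $\mu>0$, so
$Z$ is negative and decreasing. This contradicts $Z\to0$. Hence $Z>0$ everywhere, and
\eqref{mono} follows from \eqref{R2}.
\end{proof}

\begin{proposition}\label{prop.uniq}
There is at most one increasing profile.
\end{proposition}

\begin{proof}
Let $\phi_1,\phi_2$ be increasing profiles, and regard $k_i$ as a function of
$\psi\in(-\infty,\ell_i)$, where $\ell_i<\infty$ by Lemma \ref{lem.L}. Then $0<k_i<1$,
$k_i\to0$ as $\psi\to\ell_i$, and $1-k_i\sim\alpha_ie^{2\psi}$ with $\alpha_i>0$ as
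$\psi\to-\infty$. Moreover, $dk_i/d\psi=D_i/\nu$ is negative near both ends. So each
value $k$ close to $0$ or to $1$ is taken at exactly one point $\psi_i(k)$, and
$\chi(k):=\psi_1(k)-\psi_2(k)$ has finite limits at $0$ and at $1$. Let
$$
\sigma:=\sup\{\psi_1-\psi_2:\ k_1(\psi_1)=k_2(\psi_2)\}<\infty .
$$
We assume that $\sigma>0$ and derive a contradiction.

\step{Step 1. The supremum is attained.} If it is not, then $\sigma=\chi(0^+)$ or
$\sigma=\chi(1^-)$. Near the end in question we use $k$ as the variable. There
$c_1<c_2$, $D_i<0$ and $dD_i/dk=\nu\cR/(kD_i)$. The difference $E=D_1-D_2$ tends to zero
at that end. By \eqref{mono} for $\phi_2$, and because $\cR$ is quadratic in $D$ with
leading coefficient $qk^2/N$,
\begin{equation}\label{E}
\frac k\nu\,\frac{dE}{dk}<\frac{\cR(k,D_1,c_1)}{D_1}-\frac{\cR(k,D_2,c_1)}{D_2}
=\left(\frac{qk^2}N-\frac{\cR(k,0,c_1)}{D_1D_2}\right)E .
\end{equation}
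In addition, $d\chi/dk=-\nu E/(D_1D_2)$.

Near $k=0$ we have $\cR(k,0,c_1)\to+\infty$ and $D_i\to-p$, so the coefficient of $E$ in
\eqref{E} is negative. Hence $dE/dk<0$ wherever $E\ge0$. As $E(0^+)=0$, this forces
$E<0$. Thus $\chi(k)>\chi(0^+)=\sigma$, which is impossible.

Near $k=1$ we have $1-c_1=O(1-k)$, so $\cR(k,0,c_1)<0$ by \eqref{Rtaylor}, and the
coefficient is positive. Hence $dE/dk<0$ wherever $E\le0$. As $E(1^-)=0$, this forces
$E>0$. Thus $\chi(k)>\chi(1^-)=\sigma$, which is again impossible.

\step{Step 2. The touching point.} By Step 1,
$k_1(\overline\psi+\sigma)=k_2(\overline\psi)$ for some $\overline\psi$. Near
$\overline\psi$ we have $k_1(\psi+\sigma)\le k_2(\psi)$. Indeed, otherwise $k_1$, which
tends to zero, would take the value $k_2(\psi)$ to the right of $\psi+\sigma$. So at
$\overline\psi$ the two functions have the same $k$ and the same $D$, and their second
derivatives are ordered. Since $\dot D=k\,(\nu k_\psi)_\psi$, we get
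$\cR(k,D,c_1)\le\cR(k,D,c_2)$. But $c_1<c_2$, and this contradicts \eqref{mono}.

\medskip

Therefore $\sigma\le0$. Exchanging the two profiles, we see that
$k_1(\psi_1)=k_2(\psi_2)$ implies $\psi_1=\psi_2$. Both functions have range $(0,1)$, so
they coincide. Then $D$ and $\Lambda$ also coincide as functions of $\psi$. Since
$\Lambda$, $k$ and $\psi$ determine $y$, we conclude that $\phi_1=\phi_2$.
\end{proof}

\section{Blow up in finite time}\label{sec.blowup}

We return to the solution $h$ of \eqref{P}. The function $v_t$ solves an equation of the
form \eqref{lin} and vanishes at $r=1$. By Proposition \ref{prop.zero}, either
$v_t\equiv0$, or
\begin{equation}\label{simple}
v_t(t,\cdot)\hbox{ has no multiple zero for $t$ close to $T$.}
\end{equation}
Since $v_t(t,0)=m'/m$, in both cases $m$ is eventually monotone. We treat bounded and
unbounded $m$ separately.

\begin{proposition}\label{prop.global}
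If $m$ is bounded, then $T=\infty$ and the conclusion of Theorem \ref{th.main}(a) holds.
\end{proposition}

\begin{proof}
We have $u\ge\delta/2$. By \eqref{core}, Lemma \ref{lem.reg} and \eqref{away}, $v$ and
all its derivatives are bounded in $[\e,T)\times\overline B_1$. If $T$ were finite,
$h(T,\cdot)$ would be admissible and the solution could be continued. So $T=\infty$.

Given $t_n\to\infty$, a subsequence of $v(t_n+t,\cdot)$ converges smoothly to a solution
$\overline v$. Since $m$ has a limit, $\overline v_t$ vanishes at both $r=0$ and $r=1$ for
all $t$. Proposition \ref{prop.zero} gives $\overline v_t\equiv0$. So the limit is a steady
state $h_*(\alpha\,\cdot)$, and $\alpha$ is determined by $\lim m$.
\end{proof}

Assume now that $m$ is unbounded. Then $m\to\infty$, and for $t$ close to $T$ we have
$m'>0$ and $m=\overline m$. Given $t_0$, let
\begin{equation}\label{resc}
v^{t_0}(\tau,y):=v(t_0+\lambda^p\tau,\lambda y)+\log\lambda,\qquad\lambda=1/m(t_0).
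\end{equation}
This function solves \eqref{eq.4}, with $v^{t_0}(0,0)=0$ and
$v^{t_0}_\tau(0,0)=m'(t_0)/m(t_0)^{p+1}$.

\begin{lemma}\label{lem.compact}
If $m$ is unbounded, then $m'\le Cm^{p+1}$ for $t$ close to $T$. Moreover, there is
$\tau_1>0$ such that, for every sequence $t_n\to T$, a subsequence of $v^{t_n}$ converges in
$C^\infty_{\rm loc}((-\tau_1,\tau_1)\times\real^4)$.
\end{lemma}

\begin{proof}
Let $\tilde u=\exp v^{t_0}$, with $t_0$ close to $T$. By \eqref{core},
$|y\tilde u_y|\le Cy^\gamma$ for $\tau\le0$ and $y\le\e_0$. So there is $\rho>0$,
independent of $t_0$, such that the oscillation of $\tilde u(\tau,\cdot)$ on $[0,\rho]$ is
at most $1/8$ for $\tau\le0$. The second estimate in \eqref{kbound} is scale invariant. It
gives $\tau_0>0$, independent of $t_0$, such that
$|\tilde u(\tau,\rho)-\tilde u(0,\rho)|\le1/8$ for $-\tau_0\le\tau\le0$. Hence
$|\tilde u-1|\le3/8$ in $[-\tau_0,0]\times[0,\rho]$. Lemma \ref{lem.reg} now bounds
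$v^{t_0}_\tau(0,0)$, which is the first claim.

Thus $m^{-p}$ is Lipschitz continuous near $T$, and it tends to zero. So there is
$\tau_1>0$ such that, for $|\tau|\le\tau_1$, the time $t=t_0+\lambda^p\tau$ is less than $T$
and $1/2\le\lambda m(t)\le2$. At these times $m=\overline m$, and \eqref{core} gives
$|v^{t_0}|\le C$ and $|yv^{t_0}_y|\le Cy^\gamma$ on a fixed ball. Since
$|yv^{t_0}_y|\le K+1$ everywhere, such bounds hold on every ball. We conclude by Lemma
\ref{lem.reg}.
\end{proof}

\begin{proposition}\label{prop.rate}
If $m$ is unbounded, then $T<\infty$, and $1/C\le(T-t)m(t)^p\le C$ for $t$ close to $T$.
\end{proposition}

\begin{proof}
Suppose that $m'(t_n)/m(t_n)^{p+1}\to0$ for some $t_n\to T$, and let $\overline v$ be a
limit of $v^{t_n}$. Then $\overline v_\tau(0,0)=0$. By \eqref{simple} and Lemma
\ref{lem.limit}, $\overline v_\tau(0,\cdot)\equiv0$. So, along a subsequence,
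$h(t_n,y/m(t_n))$ converges locally uniformly to a steady state $h_*(\alpha y)$. This limit
crosses $\pi/2$ infinitely often, which contradicts \eqref{cross}. Together with Lemma
\ref{lem.compact}, this shows that $-(m^{-p})'$ lies between two positive constants near $T$.
Since $m^{-p}\to0$, the claim follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
By Propositions \ref{prop.global} and \ref{prop.rate}, $T=\infty$ exactly when $m$ is
bounded. This proves (a). Let now $T<\infty$. By \eqref{away}, $h$ extends smoothly to
$(0,T]\times(0,1]$.

\step{Step 1. The limit of $(T-t)m^p$.} Differentiating the family of solutions
$v(T+\lambda^p(t-T),\lambda r)+\log\lambda$ at $\lambda=1$, we see that
$$
z:=p(T-t)v_t-k
$$
solves an equation of the form \eqref{lin}. We claim that there is $R\in(0,1]$ such that
$z(t,R)\ne0$ for $t$ close to $T$. If $l=\pi/2$, we take $R=1$ and use \eqref{bdry}. If
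$l\ne\pi/2$, then $h(T,\cdot)$ is not constant, since $F(h(T,\cdot))=0$ at $r=1$ while
$F(l)\ne0$. We choose $R$ with $k(T,R)\ne0$, and note that $z(t,R)\to-k(T,R)$. This proves the
claim.

By Proposition \ref{prop.zero}, $z(t,\cdot)$ has no multiple zero in $[0,R]$ for $t$ close to
$T$. In particular
$$
z(t,0)=(T-t)\frac d{dt}\log\big((T-t)m^p\big)
$$
has a constant sign. By Proposition \ref{prop.rate}, $(T-t)m^p$ tends to some
$S\in(0,\infty)$.

\step{Step 2. Convergence to a profile.} Let $t_n\to T$, and let $\overline v$ be a limit of
$v^{t_n}$, with corresponding angle $\overline h$. In the variables of \eqref{resc}, $z$
converges to
$$
\overline z=p(S-\tau)\overline v_\tau-1-y\overline v_y ,
$$
which solves the linearization of \eqref{eq.4} at $\overline v$. By Step 1,
$(S-\tau)e^{p\overline v(\tau,0)}=S$ for small $|\tau|$, so $\overline z(0,0)=0$. Lemma
\ref{lem.limit} gives $\overline z(0,\cdot)\equiv0$, that is,
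$pS\,F(\overline h)=y\overline h_y$ at $\tau=0$. Hence $\phi(y):=\overline h(0,S^{1/p}y)$ is a
profile, with $\phi'(0)=2S^{1/p}$. A profile is determined by this slope, so $\phi$ does not
depend on the sequence. This proves the first limit in \eqref{conv}. The second follows from
it, from $|h_r|\le K/r$ and from Lemma \ref{lem.k1}.

By \eqref{cross}, $\cN(\phi)$ is finite and at most $\cN(h_0)$. Lemma \ref{lem.L} then gives
$\cN(\phi)\ge1$ and $L=\phi(\infty)\in(0,\pi)\setminus\{\pi/2\}$.

\step{Step 3. The final time.} Write $r=(T-t)^{1/p}y$. By \eqref{kbound},
\begin{equation}\label{outer}
|h(t,r)-h(T,r)|\le Cy^{-p/2}.
\end{equation}
Fixing $y$ and letting $t\to T$, we get $\limsup_{r\to0}|h(T,r)-\phi(y)|\le Cy^{-p/2}$. Letting
$y\to\infty$ proves \eqref{jump}. Finally, fix $A>0$. For $y\le A$, the expression in
\eqref{unif} tends to zero uniformly, by \eqref{conv} and \eqref{jump}. For $y\ge A$, it is at
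most $CA^{-p/2}+\sup_{y\ge A}|\phi(y)-L|$, by \eqref{outer}. As $A$ is arbitrary, \eqref{unif}
follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $h_0\le\pi/2$, then $\cN(h_0)=0$, which excludes case (b) of Theorem \ref{th.main}. If $l>H$,
case (a) is excluded.

For the last criterion, suppose that $T=\infty$. Let $v_\alpha(r)=v_*(\alpha r)+\log\alpha$
correspond to $h_*(\alpha\,\cdot)$, and let $\rho=r_0/\alpha\le1$. The maximum principle for
\eqref{eq.4} gives $v\ge v_\alpha$. The strong maximum principle and Hopf's lemma give
$v(1,r)-v_\alpha(r)\ge\e(1-r)$ for some $\e>0$. For $\alpha'>\alpha$ close to $\alpha$, the
function $v_{\alpha'}-v_\alpha$ is small in $C^1$, and it is nonpositive at $\rho$ because
$h_*(\alpha\rho)=H$. So it is at most $\e(\rho-r)$ on $[0,\rho]$. By comparison,
$v\ge v_{\alpha'}$ in $[1,\infty)\times[0,\rho]$. The limit $h_*(\alpha''\,\cdot)$ of $h$
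therefore has $\alpha''\ge\alpha'>\alpha$, and also $h_*(\alpha''\rho)\ge H$. Since
$\alpha''\rho>r_0$, this contradicts the definition of $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.univ}]
By Lemma \ref{lem.L}, a profile is increasing if and only if $\cN=1$. There are increasing
admissible data with $l>H$, since the condition $F(h_0)|_{r=1}=0$ only prescribes $h_0''(1)$ in
terms of $l$ and $h_0'(1)$. By Corollary \ref{cor} and Theorem \ref{th.main}(b), any such datum
produces a profile with $\cN=1$. This profile is unique by Proposition \ref{prop.uniq}, and the
stated bounds are in Lemmas \ref{lem.k1} and \ref{lem.L}. The last assertion follows from
$1\le\cN(\phi)\le\cN(h_0)$.
\end{proof}

\section{Appendix}

Here we prove the two algebraic facts used in Section \ref{sec.prof}. In both, the dependence on
$p$ is handled by writing the expression as a combination of polynomials that do not depend on
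$p$, with weights that are products of $q$ and $\beta$.

\begin{lemma}\label{lem.A1}
Along a solution of \eqref{sys}, the function $Y=k\Lambda+q(1+c-2k)$ satisfies $\dot Y>0$ at every
point where $Y=0$, $k\ge1$ and $|c|<1$.
\end{lemma}

\begin{proof}
We have $\dot Y=(\Lambda-2q)\dot k+k\dot\Lambda+q\dot c$. Where $Y=0$, we have
$k\Lambda=q(2k-1-c)$, and $\dot k$ is given by \eqref{Y}. Therefore
\begin{align*}
\frac{kN}q\,\dot Y={}&k(2k-1-c)\big[pN+q^2k(k-1)+pqkc\big]-Nk^2(1-c^2)\\
&-(1+c)(1+k^2)(k-1)\big[q-\beta(k+1)c\big].
\end{align*}
We make the right-hand side homogeneous of degree two in $(q,\beta)$, using $1=q+\beta$,
$p=q+2\beta$ and $N=q+\beta(1+k^2)$. It becomes $q^2Y_0+q\beta Y_1+\beta^2Y_2$, where, with
$j=k-1\ge0$,
\begin{align*}
Y_0&=j^2(1+c+2k^2),\\
Y_1&=(1-c)^2+4(1+c+2c^2)j+(5+11c+12c^2)j^2+(2+6c+8c^2)j^3+(1+c+2c^2)j^4,\\
Y_2&=(1+k^2)\big[(1-c)^2+4(1+c^2)j+(3+c+2c^2)j^2\big].
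\end{align*}
In $Y_1$ and in the bracket of $Y_2$, the coefficients of the positive powers of $j$ are quadratics
in $c$ with negative discriminant. So $Y_0\ge0$ and $Y_1,Y_2\ge(1-c)^2>0$.
\end{proof}

\begin{lemma}\label{lem.A2}
The function $g$ defined in the proof of Lemma \ref{lem.key} satisfies $g'<0$ on $[0,1)$.
\end{lemma}

\begin{proof}
Recall that $M=1-\beta s$, $N=1+\beta s$ and $d=pN(1-s)/((1+s)M)$. With $A=qs-\beta+\beta^2s^2$,
$$
q-d=\frac{2A}{(1+s)M},\qquad p-\frac{qsd}N=\frac{p\,(1+(q-\beta)s^2)}{(1+s)M},\qquad
d'=-\frac{2pq(1+\beta s^2)}{(1+s)^2M^2}.
$$
Substituting into the definition of $g$, we obtain
\begin{align*}
(1-s)^2(1+s)^2g={}&4\beta sA^2-2pAM\big(1+(q-\beta)s^2\big)+(1+s)^2M^4\\
&-4qp^2s(1-s)(1+\beta s^2).
\end{align*}
Expanding with $p=1+\beta$ and $q=1-\beta$, we find that the right-hand side equals
$$
(1-s)\big[qP_0+q\beta P_1+q\beta^2P_2+q\beta^3P_3+\beta^4P_4\big],
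$$
with the polynomials $P_i$ listed below. So it is enough to show that each
$P_i/((1-s)(1+s)^2)$ has negative derivative. This derivative is $-I_i/((1-s)^2(1+s)^3)$, where
$I_i=(1-3s)P_i-(1-s^2)P_i'$:
$$
\begin{array}{c|l|l}
i&P_i&I_i\\ \hline
0&1-3s+2s^2&2(1-s)^2(2-s)\\
1&3-9s-4s^2-6s^3&12-10s+32s^2-2s^3\\
2&5-3s-8s^2-10s^3&8-2s+28s^2-2s^3\\
3&5+3s-6s^2-4s^3+2s^4&2(1-s)^2(1+2s+3s^2+s^3)\\
4&5+3s-6s^2-2s^3+s^4-s^5&2(1-s^2)^3
\end{array}
$$
Every entry of the last column is positive on $[0,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. Angenent, \emph{The zero set of a solution of a parabolic equation},
J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{AKS} J. Angerer, S. Kistner and B. Sch\"orkhuber, \emph{Existence of a stable shrinker
for the corotational harmonic map heat flow in higher space dimensions}, arXiv:2607.27072.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding
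method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BB} P. Biernat and P. Bizo\'n, \emph{Shrinkers, expanders, and the unique continuation
beyond generic blowup in the heat flow for harmonic maps between spheres}, Nonlinearity 24 (2011);
arXiv:1101.0713.

\bibitem{BD} P. Biernat and R. Donninger, \emph{Construction of a spectrally stable self-similar
blowup solution to the supercritical corotational harmonic map heat flow}, Nonlinearity 31 (2018);
arXiv:1610.09496.

\bibitem{BDS} P. Biernat, R. Donninger and B. Sch\"orkhuber, \emph{Stable self-similar blowup in
the supercritical heat flow of harmonic maps}, Calc. Var. Partial Differential Equations 56 (2017);
arXiv:1610.09497.

\bibitem{CDY} K.-C. Chang, W.-Y. Ding and R. Ye, \emph{Finite-time blow-up of the heat flow of
harmonic maps from surfaces}, J. Differential Geom. 36 (1992), 507--515.

\bibitem{CP} X.-Y. Chen and P. Pol\'a\v cik, \emph{Asymptotic periodicity of positive solutions of
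reaction diffusion equations on a ball}, J. Reine Angew. Math. 472 (1996), 17--51.

\bibitem{Du} S.-Z. Du, \emph{Finite time blowup and type II rate for harmonic heat flow from
Riemannian manifolds}, arXiv:2104.00408.

\bibitem{Fan} H. Fan, \emph{Existence of the self-similar solutions in the heat flow of harmonic
maps}, Sci. China Ser. A 42 (1999), 113--132.

\bibitem{GM} L. Giacomelli and S. Moll, \emph{Rotationally symmetric 1-harmonic flows from $D^2$ to
$S^2$: local well-posedness and finite time blowup}, SIAM J. Math. Anal. 42 (2010), 2791--2817.

\bibitem{GK} Y. Giga and H. Kuroda, \emph{On breakdown of solutions of a constrained gradient system
of total variation}, Bol. Soc. Parana. Mat. 22 (2004), 9--20.

\bibitem{IM1} R. G. Iagar and S. Moll, \emph{Rotationally symmetric $p$-harmonic maps from $D^2$ to
$S^2$}, J. Differential Equations 254 (2013), 3928--3956.

\bibitem{IM} R. G. Iagar and S. Moll, \emph{Rotationally symmetric $p$-harmonic flows from $D^2$ to
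$S^2$: local well-posedness and finite time blow-up}, J. Math. Anal. Appl. 416 (2014);
arXiv:1305.6552. Statement numbers refer to the arXiv version.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and
Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{MM} H. Matano and F. Merle, \emph{On nonexistence of type II blowup for a supercritical
nonlinear heat equation}, Comm. Pure Appl. Math. 57 (2004), 1494--1541.

\bibitem{MM2} H. Matano and F. Merle, \emph{Classification of type I and type II behaviors for a
supercritical nonlinear heat equation}, J. Funct. Anal. 256 (2009), 992--1064.

\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems}, Birkh\"auser,
Basel, 2007.

\bibitem{RS} P. Rapha\"el and R. Schweyer, \emph{Stable blowup dynamics for the 1-corotational
energy critical harmonic heat flow}, Comm. Pure Appl. Math. 66 (2013); arXiv:1106.0914.

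\end{thebibliography}

\end{document}
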